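\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{The Strength of Multi-Row Cuts on Random Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cut-generating functions for the infinite group problem turn $k$ rows of a simplex tableau into a cutting plane. We determine what is gained by increasing $k$, for random 0/1 programs with $n$ variables and a fixed number $m$ of binding constraints. As $n\to\infty$, any fixed number of rounds of all $k$-row cuts closes the fraction $(k/m)^2$ of the integrality gap. The $k$-row Gomory--Johnson cuts from the optimal tableau close the fraction $0.631\ldots\cdot(k/m)^2$. In both cases a single cut comes arbitrarily close to the limit, and it can be computed from the optimal basis with $O(n+n^{k/2})$ operations. Split cuts and lattice-free cuts of fixed dimension and rank close a vanishing fraction. The smallest branch-and-cut tree with variable branching and $k$-row cuts of fixed rank has $n^{m-k+o(1)}$ nodes. In particular, one two-row cut, found in linear time, gives a better bound than any fixed number of rounds of all one-row cuts.
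\end{abstract}

\maketitle

\section{Introduction}

Gomory's mixed integer cut \cite{Gom60} is computed from a single row of the simplex tableau. It has been a standard component of integer programming solvers since the experiments of Balas, Ceria, Cornu\'ejols and Natraj \cite{BCCN}.

Gomory and Johnson \cite{GJ,Joh} placed this cut in a general theory, the \emph{infinite group problem}. There a \emph{cut-generating function} of $k$ variables turns $k$ rows of the tableau into a valid inequality. Much of the later work on this theory, surveyed in \cite{BHK}, rests on the expectation that functions with $k\ge2$ will lead to better algorithms. For instance, Hildebrand, K\"oppe and Xu \cite{HKX} give a finite extremality test for the continuous minimal functions that are piecewise linear over a standard triangulation of the plane. They also point out that the motivating problem remains open: to find, at a reasonable cost, multi-row cuts that make a difference to a solver.

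One would like to know how much of the integrality gap $k$ rows can close, whether such cuts can be found quickly, and how much branching they save. We answer these three questions asymptotically for the random programs that are used in the average-case analysis of branch-and-bound.

\subsection{Recent Literature}
In the worst case, two-row cuts can be arbitrarily stronger than split cuts \cite{BBCM}. Further worst-case comparisons appear in \cite{ABP,BDDMP}, and \cite{DM} gives an overview. Experiments are less encouraging. Dash and G\"unl\"uk \cite{DG} found that one-row group cuts often add nothing to Gomory's cuts. Louveaux, Poirrier and Salvagnin \cite{LPS} found that only fully strengthened two-row cuts improve significantly on two-row intersection cuts, and that many more rows may not repay their cost. Probabilistic studies \cite{BCM,DWW,HAN} treat relaxations whose nonbasic variables are continuous. They find that split cuts are competitive with two-row cuts on average.

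A separate line of work studies entire random integer programs. Lueker \cite{Lue} and Dyer and Frieze \cite{DF} bounded the integrality gap of random packing programs with a fixed number of constraints by $O(\log^2n/n)$. Dey, Dubey and Molinaro \cite{DDM} deduced that branch-and-bound trees for these programs have polynomial size. These results were extended to other distributions in \cite{BDHT,BDM}. We know of no earlier analysis of multi-row cuts in these models.

\subsection{Contributions}
Our main result is Theorem~\ref{thm:main}. For $m$ binding constraints and $1\le k\le m$, it gives the following limits.
\begin{center}
\begin{tabular}{ll}
Cuts & Fraction of the gap closed\\
\hline
Split and lattice-free cuts, any fixed dimension and rank & $0$\\
$k$-row Gomory--Johnson cuts from the optimal tableau & $\kappa\,(k/m)^2$\\
All $k$-row cuts, any fixed rank & $(k/m)^2$
\end{tabular}
\end{center}
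Here
\[
\kappa=\frac{\pi^2}{\pi^2+12\ln^22}=0.6312\ldots.
\]
The limits do not depend on the distribution of the data. In the last two cases a single cut is asymptotically as good as the whole family, and for $k\le2$ it is computed from the optimal basis in linear time. Additional rounds therefore cannot replace additional rows. Since $4\kappa>2.5$, one two-row Gomory--Johnson cut closes more than $2.5$ times as much of the gap as any fixed number of rounds of all one-row cuts. We also show that each additional row divides the size of the smallest branch-and-cut tree by $n^{1+o(1)}$.

The main work is to show that no cleverer choice of rows, multipliers or functions does better. We prove that a fractional point with a little slack survives all $k$-row cuts once its entropy exceeds $(k+\eps)\ln n$. This rests on a covering result for random subset sums, Proposition~\ref{prop:hit}. Covering results of this type drive the gap bounds in \cite{DF,BDHT,BDM}, and Fourier analysis is used for this purpose in \cite{BDM}. We need a version that holds down to the entropy threshold, simultaneously for all projections and all linear objectives.

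\subsection{Outline}
Section~\ref{sec:model} defines the model and the families of cuts. Section~\ref{sec:tableau} describes the distribution of the optimal tableau. Section~\ref{sec:strong} constructs the strong cuts. Section~\ref{sec:cover} proves the covering result, and Section~\ref{sec:survive} uses it to find points that satisfy all cuts. Section~\ref{sec:main} states and proves the main result.

\section{Multi-Row Cuts and Random Integer Programs}\label{sec:model}

\subsection{The random model}
Fix $m\ge1$ and $\beta\in\R^m$, put $b=n\beta$, and consider
\[
z_{\rm IP}=\max\{\,c\cdot x: Ax\le b,\ x\in\{0,1\}^n\,\}.
\]
Let $P=\{x\in[0,1]^n:Ax\le b\}$, and let $z_{\rm LP}$ be the maximum of $c\cdot x$ over $P$. The \emph{integrality gap} is $\Gamma=z_{\rm LP}-z_{\rm IP}$. The \emph{loss} of a point is $\Delta(x)=z_{\rm LP}-c\cdot x$. A set $Q$ with $P\cap\Z^n\subseteq Q\subseteq P$ \emph{closes the fraction} $\inf_Q\Delta/\Gamma$ of the gap.

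\begin{assumption}\label{ass}
The columns $(a_j,c_j)\in[-1,1]^{m}\times[-1,1]$ are independent and have a common bounded density $\varphi$. There is a vector $\lambda^*\in\R^m$ with positive entries such that
\begin{enumerate}
\item $\beta=\E\bigl[a_j\,\one\{c_j>\lambda^*\cdot a_j\}\bigr]$;
\item $\varphi$ is continuous at $(a,\lambda^*\cdot a)$ for almost every $a$, and $\rho:=2\int\varphi(a,\lambda^*\cdot a)\,da>0$.
\end{enumerate}
\end{assumption}

Condition (1) says that all $m$ constraints are binding in the limit. An example is the model of \cite{DF,DDM}, in which all entries of $A$ and $c$ are uniform on $[0,1]$, with $\beta_1=\dots=\beta_m\in(0,1/2)$. By symmetry and continuity, a positive multiple of $\one$ then serves as $\lambda^*$.

An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Implied constants may depend on the model and on all parameters that are declared fixed. We write $\ell=\ln n$, and $|\cdot|$ for the Euclidean norm. Note that $|a_j|\le\sqrt m$.

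\subsection{The optimal tableau}
Let $s=b-Ax$ be the vector of continuous slack variables. We shall see that w.h.p.\ an optimal basis $B$ consists of $m$ of the variables $x_j$. Let $\lambda=A_B^{-\top}c_B$ be its dual solution. For $j\notin B$ put $d_j=|c_j-\lambda\cdot a_j|$ and
\[
(y_j,g_j)=\begin{cases}(x_j,\ a_j)&\text{if }c_j<\lambda\cdot a_j,\\ (1-x_j,\ -a_j)&\text{if }c_j>\lambda\cdot a_j.\end{cases}
\]
Let $f\in[0,1]^m$ be the optimal value of $x_B$, and put $\bar b=A_Bf$. The constraints and the loss become
\begin{equation}\label{eq:loss}
A_Bx_B+\sum_{j\notin B}g_jy_j+s=\bar b,\qquad \Delta=d\cdot y+\lambda\cdot s .
\end{equation}
With $r_j=A_B^{-1}g_j$, and with $r'_i$ the $i$th column of $A_B^{-1}$, the tableau is
\begin{equation}\label{eq:tableau}
x_B+\sum_{j\notin B}r_jy_j+\sum_{i=1}^m r_i's_i=f .
\end{equation}

\subsection{Gomory--Johnson cuts}
A matrix $W\in\Z^{k\times m}$ selects $k$ integer combinations of the rows \eqref{eq:tableau}. Functions $\pi,\psi\colon\R^k\to\R_+$ form a \emph{valid pair} for $Wf$ if
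\[
\sum_r r\,y(r)+\sum_r r\,s(r)\in Wf+\Z^k
\quad\text{implies}\quad
\sum_r\pi(r)y(r)+\sum_r\psi(r)s(r)\ge1
\]
for all finitely supported $y\colon\R^k\to\Z_+$ and $s\colon\R^k\to\R_+$. The inequality
\begin{equation}\label{eq:GJ}
\sum_{j\notin B}\pi(Wr_j)\,y_j+\sum_{i=1}^m\psi(Wr_i')\,s_i\ge1
\end{equation}
is then a \emph{$k$-row Gomory--Johnson cut}. Its \emph{slope} is $\sup\{\psi(Wr):|r|\le1\}$.

Every valid pair is dominated by a minimal one. In a minimal pair, $\pi$ is a minimal valid function for the $k$-row infinite group problem and $\psi$ is its directional derivative at the origin \cite{Joh}. The slope is then the Lipschitz constant of $r\mapsto\pi(Wr)$.

\subsection{General $k$-row cuts and lattice cuts}

\begin{definition}\label{def:cuts}
Let $Q\subseteq[0,1]^n$ be convex, and let $F$ be the smallest face of the cube that contains $Q$.
\begin{enumerate}
\item An inequality $(\alpha+\gamma)\cdot x\ge\alpha_0$ is a \emph{$k$-row cut} for $Q$ if, for some $T\in\R^{k\times n}$,
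\[
\alpha\cdot x+\gamma\cdot x'\ge\alpha_0\quad\text{whenever }x\in F\cap\Z^n,\ x'\in Q,\ Tx=Tx'.
\]
\item A \emph{$k$-dimensional lattice cut} for $Q$ is an inequality that is valid for $\{x\in Q:Wx\in\Z^k\}$, for some $W\in\Z^{k\times n}$.
\end{enumerate}
The points of $Q$ that satisfy all cuts of the first kind form $\mathcal R_k(Q)$. Those that satisfy all cuts of the second kind form $\mathcal L_k(Q)$. We write $\mathcal R_k^t$ and $\mathcal L_k^t$ for $t$ rounds of these operators.
\end{definition}

The first definition uses two copies of the variables, as in Lagrangean decomposition \cite{GK}, and it is deliberately wide. Suppose that $A'x\le b'$ is valid for $Q$ and that $\Lambda$ is a real matrix with $k$ rows. Every valid inequality for
\begin{equation}\label{eq:relax}
\{(x,s): x\in F\cap\Z^n,\ s\ge0,\ \Lambda(A'x+s)=\Lambda b'\}
\end{equation}
becomes a $k$-row cut after the substitution $s=b'-A'x$. To see this, take $T=\Lambda A'$ and evaluate the inequality at $(x,b'-A'x')$. Thus $\mathcal R_k$ includes the Gomory--Johnson cuts from $k$ rows of any tableau, and all cuts from $k$ aggregated knapsack constraints.

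The operator $\mathcal L_k$ is the lattice closure of \cite{DGM}. It includes split cuts, $k$-branch split cuts, and intersection cuts from lattice-free sets in $\R^k$ together with their trivial liftings.

\subsection{Branch-and-cut trees}
Let $\mathcal O$ be $\mathcal R_k^t$ or $\mathcal L_k^t$. Consider a binary tree in which each inner node fixes a free variable to $0$ in one child and to $1$ in the other. It is an \emph{$\mathcal O$-tree} if $\Delta\ge\Gamma$ on $\mathcal O(P\cap F)$ for the face $F$ of every leaf. The operators are monotone under inclusion. So this covers every run of branch-and-cut with variable branching whose cuts, local or inherited, have rank at most $t$.

\subsection{A roadmap}
The number of binary vectors $y$ with $d\cdot y\le z$ grows like the exponential of a constant times $\sqrt{nz}$. A solution with small loss has slack of about $1/n$, so each row excludes all but about a $1/n$ fraction of these vectors. Hence $k$ rows should become solvable when there are $n^k$ vectors, which happens when $z$ is proportional to $k^2\ell^2/n$. This explains the quadratic dependence on $k$. A first moment argument makes one direction precise. For the other direction we must treat all choices of rows at once, including choices that depend on the data.

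\section{The Distribution of the Optimal Tableau}\label{sec:tableau}

We use the following notation.
\begin{center}
\begin{tabular}{ll}
Symbol & Meaning\\
\hline
$\Gamma_0=\ell^2/(\rho n)$ & the unit of loss\\
$u_j=\ell d_j/\Gamma_0$ & the scaled reduced cost\\
cheap column & a nonbasic column with $d_j\le\ell^3/n$\\
$J=\{j\notin B:u_j\le\Theta\}$ & the \emph{core}, for a fixed $\Theta>0$\\
$G$, $G_R$ & the matrices with columns $g_j$ for $j\in J$, and for $j\in R\subseteq J$\\
$\Pi_V$ & the orthogonal projection onto a subspace $V\subseteq\R^m$\\
$H(y)=\sum_jh(y_j)$ & entropy, where $h(p)=-p\ln p-(1-p)\ln(1-p)$
\end{tabular}
\end{center}
In expressions such as $G_Ry$ or $\alpha_R\cdot y$, the vector $y$ is restricted to $R$.

\subsection{Removing the conditioning}
The \emph{local data} of a tableau are $A_B$, $\lambda$, $f$ and the pairs $(g_j,d_j)$ of the cheap columns. Optimality of $B$ makes the columns dependent, so we compare with a simpler distribution. An \emph{ideal tableau} is generated as follows. Fix $A_B\in[-1,1]^{m\times m}$ and $\lambda$ with
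\begin{equation}\label{eq:good}
|\lambda-\lambda^*|\le\ell/\sqrt n,\qquad|\det A_B|\ge\ell^{-m}.
\end{equation}
Draw the other $n-m$ columns independently from $\varphi$, and compute $g_j$ and $d_j$ from $\lambda$. Draw $f$ uniformly from $[0,1]^m$, independently of the columns. A property of the local data is \emph{typical} if it fails for an ideal tableau with probability $n^{-\Omega(1)}$, uniformly in $A_B$ and $\lambda$.

\begin{lemma}[Transfer]\label{lem:transfer}
W.h.p.\ $P\neq\emptyset$, and every optimal basis consists of $m$ of the variables $x_j$ and satisfies \eqref{eq:good}. Every typical property holds w.h.p.\ for the optimal tableau.
\end{lemma}

The proof is in the appendix. By \eqref{eq:good}, $\|A_B^{-1}\|=O(\ell^m)$. Also $|\bar b|\le m^{3/2}$.

\begin{lemma}\label{lem:stat}
In an ideal tableau, given all $d_j$, the cheap columns $g_j$ are independent and have uniformly bounded densities. Fix $\eps>0$ and a bounded integrable function $\phi\colon\R_+\to\R_+$. Typically there are $O(\ell^3)$ cheap columns, $|J|\le2\Theta\ell$, and
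\[
\Bigl|\sum_{j\text{ cheap}}\phi(u_j)-\ell\int_0^\infty\phi\Bigr|\le\eps\ell,
\qquad
\Bigl|\sum_{j\text{ cheap}}\phi(u_j)g_j\Bigr|\le\eps\ell .
\]
\end{lemma}

\begin{proof}
The pair $(g_j,d_j)$ has density $\varphi(g,\lambda\cdot g-d)+\varphi(-g,d-\lambda\cdot g)$. Let $(\lambda,d)\to(\lambda^*,0)$. By dominated convergence, this function of $g$ converges in $L^1$ to an even function with integral $\rho$. So, uniformly on the cheap range, $d_j$ has density $\rho+o(1)$, and $g_j$ has bounded conditional density and conditional mean $o(1)$. The two sums have independent bounded terms, variance $O(\ell)$, and means $(\int\phi+o(1))\ell$ and $o(\ell)$. Bernstein's inequality gives their concentration, and likewise that of the two counts.
\end{proof}

Since $\eps$ is arbitrary, both errors are $o(\ell)$ w.h.p.\ for the optimal tableau.

\subsection{Properties of the core}
Call $R\subseteq J$ \emph{$\tau$-spread} if, for every $\mu\in\R^m$ with $|\mu|\le n^2$, at least half of the indices $j\in R$ satisfy
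\[
\dist(\mu\cdot g_j,\Z)\ge\tau\min\{1,|\mu|\}.
\]

\begin{lemma}\label{lem:spread}
Fix $\Theta,\eps>0$. There is a $\tau>0$ such that typically every $R\subseteq J$ with $|R|\ge\eps\ell$ is $\tau$-spread. Each such $R$ then admits a linear map $K_R\colon\R^m\to\R^R$ with
\[
G_RK_Rw=w,\qquad\|K_Rw\|_\infty=O(|w|/\ell),\qquad\|K_Rw\|_1=O(|w|).
\]
\end{lemma}

\begin{proof}
If $|\mu|\le1/(2\sqrt m)$, then $\dist(\mu\cdot g_j,\Z)=|\mu\cdot g_j|$. By scaling, it suffices to show that for $1/(2\sqrt m)\le|\mu|\le n^2$, fewer than $\eps\ell/2$ indices $j\in J$ have $\dist(\mu\cdot g_j,\Z)<\tau$.

Condition on the $d_j$, with $|J|\le2\Theta\ell$. For fixed $\mu$ in this range, $\dist(\mu\cdot g_j,\Z)<2\tau$ has probability at most $C\tau$, with $C$ independent of $\tau$. This holds because $\mu\cdot g_j/|\mu|$ has bounded density and bounded support. Take a net of mesh $\tau/\sqrt m$ for $\mu$. The failure probability is at most $O(n^2/\tau)^m\,2^{2\Theta\ell}(C\tau)^{\eps\ell/2}$, which is $O(1/n)$ for small $\tau$.

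If $R$ is $\tau$-spread, then $\sum_{j\in R}|\mu\cdot g_j|\ge\tau|R|/2$ for all unit vectors $\mu$. So $G_R[-1,1]^R$ contains the ball of radius $\tau|R|/2$. Define $K_R$ by choosing, for each coordinate vector, a preimage whose entries are at most $2/(\tau|R|)$ in absolute value.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
For $R\subseteq J$ and $y,\alpha\in\R^R$ there is an integer vector $X$ with $\lfloor y\rfloor\le X\le\lceil y\rceil$, $\alpha\cdot(X-y)\le0$ and $|G_R(X-y)|\le m^{3/2}$.
\end{lemma}

\begin{proof}
Minimize $\alpha\cdot z$ subject to $\lfloor y\rfloor\le z\le\lceil y\rceil$ and $G_Rz=G_Ry$. An optimal vertex has at most $m$ fractional coordinates. Round each of them in a direction that does not increase the objective.
\end{proof}

\subsection{Trading entropy against loss}
For $u\ge0$ let
\[
\phi_1(u)=\ln(1+e^{-u}),\qquad
\phi_2(u)=\begin{cases}2\ln2-u&\text{if }u\le\ln2,\\-\ln(1-e^{-u})&\text{if }u\ge\ln2.\end{cases}
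\]
Using $\sum_{i\ge1}2^{-i}i^{-2}=\pi^2/12-\frac12\ln^22$, we find that their integrals over $\R_+$ are
\[
\Phi_1=\frac{\pi^2}{12},\qquad\Phi_2=\frac{\pi^2}{12}+\ln^22 .
\]
Thus $\kappa=\Phi_1/\Phi_2$. The first function belongs to binary variables. The second belongs to the group relaxation, where the variables are nonnegative integers but the linear program still bounds their means by $1$.

\begin{lemma}\label{lem:profile}
Fix $i\in\{1,2\}$ and $\sigma,\eps>0$. There are $\Theta,\eta>0$ and an integer $L$, with $L=1$ if $i=1$, such that the following holds w.h.p. There are independent random variables $Y_j\in\{0,\dots,L\}$, $j\in J$, with total entropy at least $(\sigma-\eps)\ell$, whose mean vector $p$ satisfies
\[
p\in[\eta,1-\eta]^J,\qquad d\cdot p\le\Bigl(\frac{\sigma^2}{4\Phi_i}+o(1)\Bigr)\Gamma_0,\qquad|Gp|=o(\ell).
\]
\end{lemma}

\begin{proof}
Let $\bar p_i=-\phi_i'$, so that $\bar p_1(u)=1/(1+e^u)$ and $\bar p_2(u)=\min\{1,1/(e^u-1)\}$. Consider the Bernoulli distribution (for $i=1$) or the geometric distribution on $\Z_+$ (for $i=2$) with mean $\bar p_i(u)$. Its entropy is $\phi_i(u)+u\bar p_i(u)$. Integration by parts gives $\int u\bar p_i(u)\,du=\Phi_i$, so the entropy has integral $2\Phi_i$.

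Put $\theta=\sigma/(2\Phi_i)$. For $i=1$, let $Y_j$ be Bernoulli with mean $\bar p_1(u_j/\theta)$. For $i=2$, let $Y_j$ be geometric with mean $(1-1/L)\bar p_2(u_j/\theta)$, conditioned on $Y_j\le L$. The mean of $Y_j$ is a continuous function of $u_j\in[0,\Theta]$ with values in $(0,1)$, and it is at most $\bar p_i(u_j/\theta)$. The integral of the entropy over $[0,\Theta]$ exceeds $2\Phi_i\theta-\eps/2=\sigma-\eps/2$ if $\Theta$ is large and, for $i=2$, $L$ is then chosen large. Now apply Lemma~\ref{lem:stat}, using $d\cdot p=(\Gamma_0/\ell)\sum_ju_jp_j$ and $\theta^2\Phi_i=\sigma^2/(4\Phi_i)$.
\end{proof}

\section{Computing One Strong Cut}\label{sec:strong}

Fix $1\le k\le m$. A nonnegative integer vector $y$, indexed by the cheap columns, is a \emph{$\delta$-solution} if each of the first $k$ entries of $f-\sum_jr_jy_j$ is within $\delta$ of an integer.

Fix $\sigma>0$ and $i\in\{1,2\}$, and put $\theta=\sigma/(2\Phi_i)$. Define a set of values $\mathcal A$, weights $\omega_j$ on the cheap columns, and a budget $Z$ by
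\[
\begin{array}{llll}
i=1:&\mathcal A=\{0,1\},&\omega_j=u_j/\theta,&Z=\theta\Phi_1\ell;\\[2pt]
i=2:&\mathcal A=\Z_+,&\omega_j=\max\{u_j/\theta,\ln2\},&Z=\theta(\Phi_2+\tfrac12\ln^22)\ell .
\end{array}
\]
Call $y$ \emph{light} if its entries lie in $\mathcal A$ and $\omega\cdot y\le Z$. For $i=1$ this inequality reads $d\cdot y\le\sigma^2\Gamma_0/(4\Phi_1)$.

\begin{lemma}\label{lem:count}
Fix $\eps>0$ and a sequence $\delta=\delta(n)\in(0,1/2]$. W.h.p.\ there are at most $n^{\sigma+\eps}\delta^k$ light $\delta$-solutions. If $n^\sigma\delta^k=n^{-\Omega(1)}$, then w.h.p.\ their absence can be verified from the local data with $n^{\sigma/2+o(1)}$ operations.
\end{lemma}

Here an operation is an arithmetic operation, comparison, rounding, exponential or logarithm on real numbers.

\begin{proof}
Work in an ideal tableau. Put $w_j=\ln\sum_{a\in\mathcal A}e^{-a\omega_j}$ and $S=Z+\sum_jw_j$. As a function of $u_j$, the quantity $w_j$ has integral $\theta\Phi_1$ for $i=1$, and $\theta(\Phi_2-\frac12\ln^22)$ for $i=2$. So typically $S\le(\sigma+\eps/2)\ell$, by Lemma~\ref{lem:stat}. For any set of indices we have
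\begin{equation}\label{eq:kraft}
\sum_y\exp\Bigl(-\sum_j(\omega_jy_j+w_j)\Bigr)=1,
\end{equation}
where $y$ ranges over all vectors with entries in $\mathcal A$. Hence there are at most $e^S$ light vectors. Since $f$ is uniform and independent of the columns, each of them is a $\delta$-solution with probability at most $(2\delta)^k$. Markov's inequality and Lemma~\ref{lem:transfer} give the first claim.

For the second claim we use the meet-in-the-middle method of Horowitz and Sahni \cite{HS}. For each cheap index $j_0$, list all vectors on the indices $j<j_0$ with $\sum_{j<j_0}(\omega_jy_j+w_j)\le S/2$. Make the analogous list for $j>j_0$. By \eqref{eq:kraft}, each list has at most $e^{S/2}$ members. The lists are closed under decreasing entries, so depth-first search generates them with $e^{S/2}\ell^{O(1)}$ operations.

Every light $y$ consists, for some $j_0$, of a member of the first list, a value $y_{j_0}=O(\ell)$, and a member of the second list. Indeed, take for $j_0$ the first index at which the partial sum of $\omega_jy_j+w_j$ exceeds $S/2$, or the last index if there is none.

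Divide $\R^k/\Z^k$ into equal cubes with side between $\delta$ and $2\delta$. For each $j_0$ and $y_{j_0}$, take the first $k$ entries of the points $f-\sum_{j\le j_0}r_jy_j$ and $\sum_{j>j_0}r_jy_j$, and sort these points by their cubes. If no two points from different lists ever lie in equal or touching cubes, then there is no light $\delta$-solution. Otherwise one of $e^S\ell^{O(1)}$ vectors, chosen independently of $f$, is a $4\delta$-solution. For small $\eps$ this has probability $n^{-\Omega(1)}$.
\end{proof}

\begin{proposition}\label{prop:strong}
The following statements hold w.h.p.
\begin{enumerate}
\item For fixed $0<\sigma<k$, the inequality $\Delta\ge\sigma^2\Gamma_0/(4\Phi_1)$ is a $k$-row cut for $P$.
\item For fixed $0<\xi\le\infty$ and $0<\sigma<k\min\{\xi,1\}$, there is a $k$-row Gomory--Johnson cut of slope at most $n^\xi$ that implies $\Delta\ge(\sigma^2/(4\Phi_2)-o(1))\Gamma_0$ on $P$.
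\end{enumerate}
Both cuts use the first $k$ rows of \eqref{eq:tableau}. Given the optimal basic solution, they can be computed and verified with $O(n+n^{k/2})$ operations.
\end{proposition}

\begin{proof}
(1) Take $i=1$ and $\delta=\ell^{m+3}/n$. Suppose that $x$ is binary, $s\ge0$, the first $k$ rows of \eqref{eq:tableau} hold, and $d\cdot y+\lambda\cdot s\le\sigma^2\Gamma_0/(4\Phi_1)$. Then $y$ is supported on the cheap columns and is light. Moreover $|A_B^{-1}s|=O(\ell^{m+2}/n)$, so $y$ is a $\delta$-solution. By Lemma~\ref{lem:count} no such $y$ exists. The inequality is therefore valid for a relaxation of the form \eqref{eq:relax}.

(2) Take $i=2$ and $\delta=\max\{n^{-\xi},\ell^{m+3}/n\}$, and let $W$ select the first $k$ rows. Almost surely the vectors $Wr_j$ are distinct. Put $\pi(Wr_j)=\omega_j/Z$ for cheap $j$, put $\pi=1$ elsewhere, and put $\psi(r)=\|r\|_\infty/\delta$. A violation of validity would give a light $\delta$-solution. So the pair is valid by Lemma~\ref{lem:count}. Its slope is at most $1/\delta\le n^\xi$.

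Consider a point of $P$ that satisfies \eqref{eq:GJ} and has $\Delta\le\sigma^2\Gamma_0/(4\Phi_2)$. The slack variables and the columns that are not cheap contribute $O(1/\ell)$ to \eqref{eq:GJ}. Hence $\omega\cdot y\ge(1-o(1))Z$. Since $y_j\le1$, Lemma~\ref{lem:stat} gives
\[
\sum_{j\text{ cheap}}\frac{u_j}{\theta}y_j\ \ge\ \omega\cdot y-\sum_j\Bigl(\ln2-\frac{u_j}\theta\Bigr)^+\ \ge\ (\theta\Phi_2-o(1))\ell .
\]
Thus $\Delta\ge d\cdot y\ge(\theta^2\Phi_2-o(1))\Gamma_0$, as claimed.

Finding the cheap columns and writing down the cuts takes $O(n)$ operations. The verification in Lemma~\ref{lem:count} takes $O(n^{k/2})$ operations, because $\sigma<k$.
\end{proof}

\section{Covering by Subset Sums}\label{sec:cover}

This section does not involve cutting planes. We work in an ideal tableau and condition on the $d_j$, with $|J|\le2\Theta\ell$. The columns of $G$ are then independent, with bounded densities and norms at most $\sqrt m$. Fix $1\le k\le m$, an integer $L\ge1$, and a sequence $\delta=\delta(n)\in[1/(2n),1]$.

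\subsection{Covering one ball}
About $\delta^{-k}$ points are needed to cover a $k$-dimensional ball at resolution $\delta$. We first show that any given set of that many coefficient vectors suffices, with the help of a few spare columns.

\begin{lemma}\label{lem:local}
Fix $\eps,\tau>0$. Let $R_0,R_1,R_2\subseteq J$ be disjoint, with $|R_1|,|R_2|\ge\eps\ell$. Let $\mathcal Y\subseteq\{0,\dots,L\}^{R_0}$ have at least $\delta^{-k}$ elements. Suppose that these sets do not depend on $G$. With probability $1-n^{-\omega(1)}$, uniformly in these choices, the following holds.

If $R_1$ is $\tau$-spread, then every $k$-dimensional subspace $V\subseteq\R^m$ contains a ball of radius $m^{3/2}$, each point of which is within $\delta$ of $\Pi_VGX$ for some $X\in\mathcal Y\times\{0,1\}^{R_1\cup R_2}$. Here $X$ is extended by zeros to $J$.
\end{lemma}

\begin{proof}
Represent $\Pi_V$ by a matrix $\Lambda\in\R^{k\times m}$ with orthonormal rows. We always have $|GX|=O(\ell)$, and these matrices have an $n^{-2}$-net of polynomial size. So it suffices to treat one fixed $\Lambda$, with $2\delta/3$ in place of $\delta$. The vectors $\Lambda g_j$ are independent and have bounded densities on $\R^k$.

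\emph{Step 1: Few sums are close together.}
Discard elements of $\mathcal Y$ until $N_1=\lceil\delta^{-k}e^{-\sqrt\ell}\,\rceil$ remain, and put $q=\lceil\ell^{2/3}\rceil$. We claim that, with probability $1-n^{-\omega(1)}$, no ball of radius $\delta$ contains $\Lambda GX$ for more than $(L+1)^q$ vectors $X\in\mathcal Y$. This is trivial if $N_1=1$, so assume $N_1\le2\delta^{-k}e^{-\sqrt\ell}$.

An affine subspace of dimension at most $q$ projects injectively onto some $q$ or fewer coordinates. Hence any set of more than $(L+1)^q$ vectors of $\mathcal Y$ contains affinely independent vectors $X^0,\dots,X^q$. The matrix of differences $X^i-X^0$ has a nonsingular integer $q\times q$ submatrix, whose determinant is at least $1$ in absolute value. Condition on the columns of $G$ with other indices. It follows that $|\Lambda G(X^i-X^0)|\le2\delta$ holds for all $i$ with probability at most $(C\delta^k)^q$, for a constant $C$. A union bound gives
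\[
N_1^{q+1}(C\delta^k)^q\le N_1\bigl(2Ce^{-\sqrt\ell}\bigr)^q=n^{-\omega(1)},
\]
which proves the claim.

\emph{Step 2: Most of some ball is covered.}
Fix the columns in $R_0\cup R_1$, and assume that the claim holds and that $R_1$ is $\tau$-spread. Let $U$ have a fixed smooth density supported in the unit ball of $\R^k$. Let $F_0$ be the density of $\Lambda GX+\delta U/3$, where $X$ is uniform on $\mathcal Y$ and independent of $U$. Let $F_1$ be the corresponding density for $X$ uniform on $\mathcal Y\times\{0,1\}^{R_1}$. By Step~1,
\[
\|F_0\|_2^2\le\|F_0\|_\infty=O\bigl((L+1)^qe^{\sqrt\ell}\bigr)=n^{o(1)}.
\]
The Fourier transforms satisfy $|\widehat F_1(\mu)|=|\widehat F_0(\mu)|\prod_{j\in R_1}|\cos(\pi\mu\cdot\Lambda g_j)|$. Since $R_1$ is $\tau$-spread, the product is at most $\exp(-\Omega(\ell)\min\{1,|\mu|^2\})$ for $|\mu|\le n^2$. We bound $\int|\widehat F_1|^2$ on three ranges.
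\begin{itemize}
\item On $\ell^{-1/3}\le|\mu|\le1$ it is $\exp(-\Omega(\ell^{1/3}))$, because $|\widehat F_0|\le1$.
\item On $1\le|\mu|\le n^2$ it is $n^{-\Omega(1)}\|F_0\|_2^2=n^{-\Omega(1)}$.
\item On $|\mu|\ge n^2$ it is $O(n^{-2})$, because smoothness gives $|\widehat F_0(\mu)|=O((\delta|\mu|)^{-k-1})$.
\end{itemize}
On the other hand, $F_1$ is a density supported in a ball of radius $O(\ell)$, so $\|F_1\|_2^2=\Omega(\ell^{-k})$. Put $r=m^{3/2}+\sqrt m$. Plancherel's theorem now gives
\[
\|F_1(\cdot+w)-F_1\|_2^2=O(\ell^{-2/3})\,\|F_1\|_2^2\qquad\text{for }|w|\le r.
\]
The left side is at least $\int F_1(x)^2\,\one\{F_1(x+w)=0\}\,dx$. Integrate over $|w|\le r$. We obtain a point $x_0$ such that $F_1>0$ on the ball of radius $r$ around $x_0$, except on a set of measure $O(\ell^{-2/3})$.

\emph{Step 3: The holes are filled.}
We finish with fresh random shifts, as Erd\H os and R\'enyi \cite{ER} do for finite groups. Let $|z-x_0|\le m^{3/2}$. The events $F_1(z-\Lambda g_j)=0$, for $j\in R_2$, are independent, and each has probability $O(\ell^{-2/3})$. They all occur with probability $O(\ell^{-2/3})^{\eps\ell}=n^{-\omega(1)}$. If one of them does not occur, then $z$ is within $\delta/3$ of one of the required sums. A union bound over a $\delta/3$-net of the ball completes the proof.
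\end{proof}

\subsection{Hitting a target under linear side conditions}

\begin{proposition}\label{prop:hit}
Fix $0<\zeta<1/2$ and an integer $m'$. There is an $\eps'>0$ such that typically the following holds for all choices of the objects below at once.

Let $R\subseteq J$. Let $Y_j\in\{0,\dots,L\}$, $j\in R$, be independent random variables with means $p_j\in[\zeta,L-\zeta]$ and total entropy at least $k\ln(1/\delta)+\zeta\ell$. Let $\alpha\in\R^R$ and $\chi^1,\dots,\chi^{m'}\in[-1,1]^R$. Let $V\subseteq\R^m$ be a subspace of dimension at most $k$, and let $v\in\R^m$ satisfy $|v|\le\eps'\ell$. Then some $X\in\{0,\dots,L\}^R$ satisfies
\begin{enumerate}
\item[(a)] $\alpha\cdot(X-p)\le\zeta\|\alpha\|_1$;
\item[(b)] $|\chi^i\cdot(X-p)|\le\zeta\ell$ for all $i$;
\item[(c)] $|\Pi_V(G_R(X-p)-v)|\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\dim V=k$ and $\|\alpha\|_1=1$, and that the rows of $G_R$ are among the $\chi^i$. We choose small constants $\eps_1\ge\eps_2\ge\eps_3$ in this order.

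\emph{Reserving columns.}
The entropy bound gives $|R|\ge\zeta\ell/\ln(L+1)$. From the indices with the smallest $|\alpha_j|$, form disjoint sets $R_1,R_2$ of size $\lceil\eps_2\ell\rceil$ and $R_3$ of size $\lceil\eps_1\ell\rceil$. Let $R_0$ be the rest of $R$. If $\eps_1$ is small, then the reserved indices carry entropy at most $\zeta\ell/2$. Whatever values they receive, they then also contribute at most $\zeta/2$ to (a) and at most $\zeta\ell/2$ to (b).

\emph{Many vectors satisfy the side conditions.}
Let $\mathcal Y_0$ consist of all $y\in\{0,\dots,L\}^{R_0}$ with
\[
\alpha_{R_0}\cdot(y-p)\le\zeta/4,\qquad|\chi^i_{R_0}\cdot(y-p)|\le\ell^{2/3}\quad\text{for all }i.
\]
The variable $\alpha_{R_0}\cdot(Y-p)$ has mean zero and is at least $-L$. By Markov's inequality, $Y_{R_0}$ satisfies the first condition with probability at least $\zeta/(4L+\zeta)$. By Chebyshev's inequality it satisfies the others with probability $1-o(1)$.

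Let $H_0\ge k\ln(1/\delta)+\zeta\ell/2$ be the entropy of $Y_{R_0}$. The negative logarithm of the probability of the outcome of $Y_{R_0}$ has mean $H_0$ and variance $O(\ell)$. So, with probability $1-o(1)$, the outcome is one of probability at most $\exp(-H_0+\ell^{2/3})$. It follows that $|\mathcal Y_0|=\Omega(\exp(H_0-\ell^{2/3}))$, and so $|\mathcal Y_0|\ge\delta^{-k}$ for large $n$.

\emph{Passing to a family that does not depend on $G$.}
The unit ball of any norm on $\R^{R_0}$ has an $\eps_3$-net with at most $(3/\eps_3)^{|J|}=n^{O(1)}$ points. Fix such nets for $\|\cdot\|_1$ and $\|\cdot\|_\infty$. Approximate $\alpha_{R_0}$ by a point $\hat\alpha$ of the first net, and each $\chi^i_{R_0}$ by a point $\hat\chi^i$ of the second. Round the maximum of $\hat\alpha\cdot y$ over $\mathcal Y_0$ up to a multiple of $\eps_3$. Round the maximum and minimum of each $\hat\chi^i\cdot y$ over $\mathcal Y_0$ outward to integers. Let $\mathcal Y\supseteq\mathcal Y_0$ be the subset of $\{0,\dots,L\}^{R_0}$ defined by these bounds. If $\eps_3$ is small, then every $y\in\mathcal Y$ satisfies
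\begin{equation}\label{eq:side}
\alpha_{R_0}\cdot(y-p)\le\zeta/2,\qquad|\chi^i_{R_0}\cdot(y-p)|\le\eps_2\ell\le\zeta\ell/2 .
\end{equation}
The tuple $(R_0,R_1,R_2,\mathcal Y)$ belongs to a family of size $n^{O(1)}$ that does not depend on $G$. By Lemma~\ref{lem:spread}, Lemma~\ref{lem:local} and a union bound, typically the balls of Lemma~\ref{lem:local} exist for all tuples in this family that have $|\mathcal Y|\ge\delta^{-k}$.

\emph{Moving the target into the ball.}
Let $R'=R_0\cup R_1\cup R_2$, and let $x_0\in V$ be the center of the ball. By \eqref{eq:side} for the rows of $G$, and by the sizes of $R_1$ and $R_2$, we have $|x_0-\Pi_VG_{R'}p|\le C\eps_2\ell$, where $C$ depends only on $m$ and $L$. Thus the vector
\[
w=\Pi_V(v+G_{R'}p)-x_0
\]
has norm at most $(\eps'+C\eps_2)\ell$. The constant in the bound on $K_{R_3}$ does not depend on $\eps_2$ or $\eps'$. We choose these two so small that $\|K_{R_3}w\|_\infty\le\zeta$. Lemma~\ref{lem:round} rounds $p_{R_3}+K_{R_3}w$ to a vector $X_{R_3}\in\{0,\dots,L\}^{R_3}$ with $|G_{R_3}(X-p)-w|\le m^{3/2}$.

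The point $\Pi_V(v+G_{R'}p-G_{R_3}(X-p))$ now lies in the ball. So it is within $\delta$ of $\Pi_VG_{R'}X$ for some $X_{R'}\in\mathcal Y\times\{0,1\}^{R_1\cup R_2}$. This is (c), and \eqref{eq:side} gives (a) and (b).
\end{proof}

\section{Points that Satisfy All Cuts}\label{sec:survive}

We identify $y\in[0,1]^J$ with the point of $[0,1]^n$ that has $x_B=0$ and $y_j=0$ for all nonbasic $j\notin J$. By \eqref{eq:loss}, this point lies in $P$ if and only if $Gy\le\bar b$, and its loss is $d\cdot y+\lambda\cdot(\bar b-Gy)$.

We prove two protection lemmas in the style of Chv\'atal, Cook and Hartmann \cite{CCH}: a point survives a round of cuts if certain other points are present before that round. For $\bar y\in[0,1]^J$, let $\mathcal N_\eps(\bar y)$ be the set of all $y\in[0,1]^J$ such that
\[
y_j=\bar y_j\text{ whenever }\bar y_j\in\{0,1\},\qquad H(y)\ge H(\bar y)-\eps\ell,\qquad|G(y-\bar y)|\le1/n .
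\]

Both proofs use the following notation. Choose $0<\eta<1/4$ with $2\Theta h(2\eta)\le\eps/4$, and let
\[
D=\{j\in J:\bar y_j\notin[2\eta,1-2\eta]\}.
\]
Recall that $|J|\le2\Theta\ell$. So the coordinates in $D$ carry entropy at most $\eps\ell/4$. By concavity of $h$, changing every coordinate by at most $2\eta$ changes the entropy by at most $\eps\ell/4$. If $H(\bar y)\ge\eps\ell$, then $|J\setminus D|\ge\eps\ell$.

\subsection{General $k$-row cuts}

\begin{lemma}\label{lem:protectR}
Fix $\Theta,\eps>0$ and $1\le k\le m$. W.h.p., for every $\bar y\in[0,1]^J$ with $H(\bar y)\ge(k+\eps)\ell$, and every convex $Q$ with $\mathcal N_\eps(\bar y)\subseteq Q\subseteq[0,1]^n$, we have $\bar y\in\mathcal R_k(Q)$.
\end{lemma}

\begin{proof}
Let $T,\alpha,\gamma$ define a $k$-row cut. Express them in the variables $y$ and restrict them to $J$. We will find $X\in\{0,1\}^J$, equal to $\bar y$ wherever $\bar y$ is integral, and $X'\in\mathcal N_\eps(\bar y)$, such that
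\begin{equation}\label{eq:goal}
TX=TX',\qquad\alpha\cdot(X-\bar y)+\gamma\cdot(X'-\bar y)\le0 .
\end{equation}
Since $\bar y\in Q$, the point $X$ lies in the smallest face that contains $Q$. So \eqref{eq:goal} shows that $\bar y$ satisfies the cut.

\emph{Step 1: Set aside the largest columns.}
Stack $T$, $\gamma^\top$ and $G$ into a matrix $M$ with $m'=k+1+m$ rows. Put $N_0=\lfloor\eps\ell/(4m')\rfloor$. Remove blocks $I_1,\dots,I_{N_0}$ from $J\setminus D$ one after another. Each block indexes a basis of maximum volume among the columns of $M$ that still remain. Let $I$ be the union of the blocks, and let $R=J\setminus(D\cup I)$. Then $|I|\le\eps\ell/4$, so
\begin{equation}\label{eq:HR}
|R|\ge\eps\ell/2,\qquad H(\bar y_R)\ge H(\bar y)-\eps\ell/2 .
\end{equation}

On the column space of $M_R$, define the norm $\|e\|=\min\{\|z\|_1:M_Rz=e\}$. By Cramer's rule and maximality of the volume, every column of $M_R$ is a combination of the columns in any one block with coefficients in $[-1,1]$. Hence there are linear maps $z^1,\dots,z^{N_0}$ with
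\[
M_{I_q}z^q(e)=e,\qquad\|z^q(e)\|_\infty\le\|e\|.
\]
In the same way, write all columns of $M_R$ in a basis of maximum volume chosen among them. Let $\chi^i\in[-1,1]^R$ be the rows of the coefficient matrix; there are at most $m'$ of them. Then
\begin{equation}\label{eq:norm}
\|M_Rz\|\le\sum_i|\chi^i\cdot z|,\qquad|G_Rz|\le\sqrt m\,\|M_Rz\|\qquad\text{for }z\in\R^R.
\end{equation}

\emph{Step 2: Normalize the objective.}
Let $K=K_R$ be the map from Lemma~\ref{lem:spread}. Let $V\subseteq\R^m$ be the row space of $T_RK$, which has dimension at most $k$, and put $\mu=K^\top\gamma_R$. Choose $\nu\in V$ to minimize $\|\alpha'_R\|_1$, where
\[
\alpha'=\alpha+\gamma-G^\top(\mu+\nu).
\]
The optimality condition for this minimum gives a vector $\vartheta\in[-1,1]^R$ with
\[
\Pi_VG_R\vartheta=0,\qquad\alpha'_R\cdot\vartheta=-\|\alpha'_R\|_1 .
\]
Also choose $v_0\in\R^m$ with $|v_0|=1/(2n)$ and $(\mu+\nu)\cdot v_0=-|\mu+\nu|/(2n)$.

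\emph{Step 3: Choose $X$ on $D$ and $I$.}
By Lemma~\ref{lem:round}, round $\bar y_D$ to $X_D$ with $\alpha'_D\cdot(X-\bar y)\le0$ and $|G_D(X-\bar y)|\le m^{3/2}$.

Given $X_I\in\{0,1\}^I$, call a block $I_q$ \emph{usable for $e$} if, on this block, $X_j=0$ whenever $z^q_j(e)>0$, and $X_j=1$ whenever $z^q_j(e)<0$. We claim that some $X_I$ has the following three properties:
\begin{itemize}
\item for every $e$, at least $\eta^{m'}N_0/2$ blocks are usable;
\item $|G_I(X-\bar y)|\le\ell^{2/3}$;
\item $\alpha'_I\cdot(X-\bar y)\le0$.
\end{itemize}
Draw the $X_j$, $j\in I$, independently with means $\bar y_j$. The $z^q_j$ are $O(\ell)$ linear functionals on a space of dimension at most $m'$, so they have $\ell^{O(1)}$ joint sign patterns. For each pattern the blocks are usable independently, each with probability at least $\eta^{m'}$. By Hoeffding's inequality, the first property holds with probability $1-o(1)$. By Chebyshev's inequality, so does the second.

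For the third, let $\Xi=\alpha'_I\cdot(X-\bar y)$. It has mean zero, and $\E\Xi^4\le(3+1/\eta)(\E\Xi^2)^2$ because each $X_j$ has variance at least $\eta$. Unless $\Xi$ vanishes identically, H\"older's inequality gives
\[
(\E\Xi^2)^{3/2}(\E\Xi^4)^{-1/2}\le\E|\Xi|\le2\bigl(\E\Xi^2\cdot\Pr(\Xi<0)\bigr)^{1/2}.
\]
So the third property holds with probability bounded away from zero. This proves the claim, and we fix such an $X_I$.

\emph{Step 4: Choose $X$ on $R$.}
Let $\zeta\le\min\{\eta,\eps/8\}$ be a small constant, specified in Step~5, and put $p=\bar y_R+\zeta\vartheta$. Then $p\in[\eta,1-\eta]^R$, and $H(p)\ge(k+\eps/4)\ell$ by \eqref{eq:HR}. Apply Proposition~\ref{prop:hit} to Bernoulli variables with means $p$. Use $\delta=1/(2n)$, the objective $\alpha'_R$, the vectors $\chi^i$, the space $V$, and the target $v=v_0-G_{D\cup I}(X-\bar y)$, which has norm $O(\ell^{2/3})$. This defines $X_R$. By the properties of $\vartheta$ and by Step~3,
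\begin{equation}\label{eq:X}
\alpha'\cdot(X-\bar y)\le0,\qquad
|\chi^i\cdot(X-\bar y)_R|\le(1+2\Theta)\zeta\ell,\qquad
|\Pi_V(G(X-\bar y)-v_0)|\le\frac1{2n}.
\end{equation}
Put $v_1=v_0+\Pi_V(G(X-\bar y)-v_0)$ and $w=v_1-G(X-\bar y)$. Then
\begin{equation}\label{eq:v}
|v_1|\le1/n,\qquad(\mu+\nu)\cdot v_1\le0,\qquad\Pi_Vw=0 .
\end{equation}

\emph{Step 5: Construct $X'$.}
Let $e=M_R(X-\bar y)+M_RKw$. By \eqref{eq:norm}, \eqref{eq:X} and Step~3, both $\|M_R(X-\bar y)\|$ and $|w|$ are $O(\zeta\ell+\ell^{2/3})$. By Lemma~\ref{lem:spread}, the same bound holds for $\|e\|$. The implied constant does not depend on $\zeta$, on $\bar y$ or on the cut. So we can fix $\zeta$ in advance such that $\|e\|\le\eta^{m'}N_0/2$ for large $n$.

Let $z\in\R^I$ be the average of the vectors $z^q(e)$ over the usable blocks. These vectors have disjoint supports, so $\|z\|_\infty\le1$. Usability gives $X_I+z\in[0,1]^I$, and $M_Iz=e$. Define
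\[
X'_D=X_D,\qquad X'_I=X_I+z,\qquad X'_R=\bar y_R .
\]
Then $M(X'-X)=M_RKw$. The three groups of rows of this equation say that
\[
T(X'-X)=T_RKw=0,\qquad\gamma\cdot(X'-X)=\mu\cdot w,\qquad G(X'-\bar y)=v_1 .
\]
Together with \eqref{eq:HR} and \eqref{eq:v}, the last identity shows that $X'\in\mathcal N_\eps(\bar y)$. Finally, since $\nu\cdot w=0$,
\begin{align*}
\alpha\cdot(X-\bar y)+\gamma\cdot(X'-\bar y)
&=(\alpha+\gamma)\cdot(X-\bar y)+(\mu+\nu)\cdot w\\
&=\alpha'\cdot(X-\bar y)+(\mu+\nu)\cdot v_1\le0 .
\end{align*}
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Lattice cuts}
For lattice cuts, any positive multiple of $\ell$ is enough entropy. We use the flatness theorem \cite{KL}: if a convex body contains no point of a lattice of full rank, then its width along some nonzero dual lattice vector is at most a constant that depends only on the dimension.

\begin{lemma}\label{lem:protectL}
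Fix $\Theta,\eps>0$ and $k'\ge1$. W.h.p., for every $\bar y\in[0,1]^J$ with $H(\bar y)\ge\eps\ell$, and every convex $Q$ with $\mathcal N_\eps(\bar y)\subseteq Q\subseteq[0,1]^n$, we have $\bar y\in\mathcal L_{k'}(Q)$.
\end{lemma}

\begin{proof}
Given $W\in\Z^{k'\times J}$ and $\gamma\in\R^J$, it suffices to find $X'\in\mathcal N_\eps(\bar y)$ with $WX'\in\Z^{k'}$ and $\gamma\cdot(X'-\bar y)\le0$.

Start with $R=J\setminus D$. While the row space of $W_R$ contains a nonzero vector with at most $\sqrt\ell$ nonzero entries, delete its support from $R$. Each deletion lowers the rank of $W_R$, so at most $k'\sqrt\ell$ indices are deleted. Put $D'=J\setminus R$. By Lemma~\ref{lem:round}, round $\bar y_{D'}$ to $X_{D'}$ for the objective $\gamma_{D'}-G_{D'}^\top K_R^\top\gamma_R$. Define $y'$ by
\[
y'_{D'}=X_{D'},\qquad y'_R=\bar y_R-K_RG_{D'}(X-\bar y).
\]
Then $Gy'=G\bar y$ and $\gamma\cdot(y'-\bar y)\le0$, and the coordinates in $R$ have changed by $O(1/\ell)$. Hence $y'+\mathcal K\subseteq\mathcal N_\eps(\bar y)$, where
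\[
\mathcal K=\{z\in\R^R:\|z\|_\infty\le\eta,\ |G_Rz|\le1/n\}.
\]
If $W_R=0$, take $X'=y'$. Otherwise let $z_0$ minimize $\gamma_R\cdot z$ over $\mathcal K$. By symmetry of $\mathcal K$, the set $\frac12z_0+\frac12\mathcal K$ lies in $\mathcal K$ and in the halfspace $\gamma_R\cdot z\le0$. It is therefore enough to show that every translate of $\frac12W_R\mathcal K$ in $W_R\R^R$ meets the lattice $W_R\Z^R$.

A nonzero dual vector of this lattice corresponds to a nonzero integer vector $w$ in the row space of $W_R$. By convex duality, the width of $\frac12W_R\mathcal K$ along it is
\[
\max_{z\in\mathcal K}w\cdot z=\min_{\mu\in\R^m}\Bigl(\eta\sum_{j\in R}|w_j-\mu\cdot g_j|+\frac{|\mu|}n\Bigr).
\]
If $|\mu|\le1/(2\sqrt m)$, then the expression is at least $\eta\sqrt\ell/2$, because $w$ has more than $\sqrt\ell$ nonzero entries. If $1/(2\sqrt m)\le|\mu|\le n^2$, then it is $\Omega(\ell)$ by Lemma~\ref{lem:spread}. If $|\mu|\ge n^2$, then it is at least $n$. So the width tends to infinity uniformly, and the flatness theorem applies.
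\end{proof}

\begin{corollary}\label{cor:survive}
Fix $\Theta,\eps,\eta>0$ and $t\ge1$. Let $\mathcal O=\mathcal R_k^t$ with $1\le k\le m$, or let $\mathcal O=\mathcal L_{k'}^t$ and put $k=0$. W.h.p.\ the following holds for every face $F$ of the cube. Let $y\in F\cap[0,1]^J$ have all its fractional coordinates in $[\eta,1-\eta]$, and suppose that $H(y)\ge(k+\eps)\ell$ and $|Gy|=o(\ell)$. Then $\mathcal O(P\cap F)$ contains a point of loss at most $d\cdot y+o(\Gamma_0)$.
\end{corollary}

\begin{proof}
Put $\eps_0=\eps/(2t)$ and
\[
E_i=\{\bar y\in F\cap[0,1]^J: H(\bar y)\ge(k+i\eps_0)\ell,\ G\bar y\le\bar b-(i/n)\one\}.
\]
Then $E_0\subseteq P\cap F$, and $\mathcal N_{\eps_0}(\bar y)\subseteq E_{i-1}$ for all $\bar y\in E_i$. By Lemmas~\ref{lem:protectR} and~\ref{lem:protectL} and induction, $E_t\subseteq\mathcal O(P\cap F)$.

Let $R$ be the set of fractional coordinates of $y$, so that $|R|\ge\eps\ell$. The point $y+K_R(\bar b-(t/n)\one-Gy)$ differs from $y$ by $o(1)$ in each coordinate. It therefore lies in $E_t$, and its loss is $d\cdot y+o(\Gamma_0)$.
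\end{proof}

\subsection{Gomory--Johnson cuts}

\begin{lemma}\label{lem:GJ}
Fix $1\le k\le m$ and $0<\xi\le\infty$, and put $\bar\xi=\min\{\xi,1\}$. W.h.p.\ some point of $P$ with loss at most $\bigl((k\bar\xi)^2/(4\Phi_2)+o(1)\bigr)\Gamma_0$ satisfies all $k$-row Gomory--Johnson cuts of slope at most $n^\xi$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Take $Y$, $p$ and $\eta$ from Lemma~\ref{lem:profile}, with $i=2$ and $\sigma=k\bar\xi+2\eps$. Fix $0<\zeta\le\min\{\eta,\eps\}/4$, and put
\[
\bar y=p+3\zeta\one+K_J\bigl(\bar b-(2/n)\one-G(p+3\zeta\one)\bigr).
\]
By Lemmas~\ref{lem:stat} and~\ref{lem:spread}, the last term is $o(1)$ in each coordinate. So $p+2\zeta\one\le\bar y\le\one$, and $\bar y$ is a point of $P$ with slack vector $(2/n)\one$. Its loss is at most $(\sigma^2/(4\Phi_2)+O(\zeta))\Gamma_0$. This gives the stated bound when $\zeta$ and then $\eps$ tend to zero.

Consider a cut \eqref{eq:GJ}. Put $\alpha_j=\pi(Wr_j)\ge0$ for $j\in J$, and let $V$ be the row space of $WA_B^{-1}$. Any $X$ supplied by Proposition~\ref{prop:hit} satisfies
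\[
\alpha\cdot X\le\alpha\cdot p+\zeta\|\alpha\|_1\le\alpha\cdot\bar y-\zeta\|\alpha\|_1\le(1-\zeta)\,\alpha\cdot\bar y .
\]

If $\xi\ge1$, apply the proposition with $\delta=1/n$ and $v=\bar b-\delta\one-Gp$. The vector $s=\delta\one-\Pi_V(GX+\delta\one-\bar b)$ lies in $[0,2/n]^m$, and $WA_B^{-1}(GX+s)=Wf$. By validity, $(X,s)$ satisfies \eqref{eq:GJ}. Since $\psi\ge0$, so does $\bar y$.

If $\xi<1$, apply it with $\delta=n^{-\xi}\ell^{-m-1}$ and $v=\bar b-Gp$. The vector $r=A_B^{-1}\Pi_V(\bar b-GX)$ satisfies $\sum_jWr_jX_j+Wr=Wf$ and $|r|=O(n^{-\xi}/\ell)$. Validity and the bound on the slope give $\alpha\cdot X\ge1-n^\xi|r|=1-o(1)$. Hence $\alpha\cdot\bar y\ge1$ for large $n$.
\end{proof}

\section{Proof of Main Result}\label{sec:main}

\begin{theorem}[Main Result]\label{thm:main}
Let Assumption~\ref{ass} hold. Fix integers $1\le k\le m$ and $k',t\ge1$, and fix $0<\xi\le\infty$, where $\xi=\infty$ places no restriction on the slope. The following statements hold w.h.p.
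\begin{enumerate}
\item The set $\mathcal R_k^t(P)$ closes the fraction $(k/m)^2+o(1)$ of the integrality gap.
\item The $k$-row Gomory--Johnson cuts of slope at most $n^\xi$ from the optimal tableau together close the fraction $\kappa\,(k\min\{\xi,1\}/m)^2+o(1)$.
\item For each fixed $\eps>0$, in both (1) and (2), a single cut of the respective family from the first $k$ rows of the optimal tableau closes at least the limiting fraction minus $\eps$. Given the optimal basic solution, it can be computed and verified with $O(n+n^{k/2})$ operations.
\item The set $\mathcal L_{k'}^t(P)$ closes the fraction $o(1)$.
\item The smallest $\mathcal R_k^t$-tree has $n^{m-k+o(1)}$ nodes, and this size is attained with one cut per leaf. Every $\mathcal L_{k'}^t$-tree has at least $n^{m-o(1)}$ nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: The denominator.}
We need the gap to first order:
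\begin{equation}\label{eq:gap}
\Gamma=\Bigl(\frac{m^2}{4\Phi_1}+o(1)\Bigr)\Gamma_0 .
\end{equation}
The lower bound is Proposition~\ref{prop:strong}(1) with $k=m$. For the upper bound, take $p$ from Lemma~\ref{lem:profile} with $i=1$ and $\sigma=m+2\eps$. Apply Proposition~\ref{prop:hit} with $V=\R^m$, $\alpha=d_J$, $\delta=1/n$ and $v=\bar b-\delta\one-Gp$. We obtain a binary point with slack in $[0,2/n]^m$ and loss at most $d\cdot p+O(\zeta)\Gamma_0$. Let $\zeta$ and then $\eps$ tend to zero.

\emph{Step 2: The fractions closed.}
Take $p$ from Lemma~\ref{lem:profile} with $i=1$ and $\sigma=k+2\eps$. By Corollary~\ref{cor:survive}, applied to $y=p$ and the whole cube, $\mathcal R_k^t(P)$ contains a point of loss at most $((k+2\eps)^2/(4\Phi_1)+o(1))\Gamma_0$. The same holds for $\mathcal L_{k'}^t(P)$ with $k=0$. Dividing by \eqref{eq:gap} gives (4) and the upper bound in (1). Lemma~\ref{lem:GJ} gives the upper bound in (2), since $\kappa=\Phi_1/\Phi_2$. Proposition~\ref{prop:strong} gives (3), and hence the lower bounds in (1) and (2).

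\emph{Step 3: A small tree.}
Fix $\eps>0$. In the notation of Section~\ref{sec:strong}, let $\mathcal S$ be the set of light $\delta$-solutions for $i=1$, $\sigma=m+\eps$ and $\delta=\ell^{m+3}/n$. By Lemma~\ref{lem:count}, $|\mathcal S|\le n^{m-k+3\eps}$.

Branch on the cheap variables in a fixed order, and stop at a node as soon as no member of $\mathcal S$ agrees with its fixings. If all cheap variables are fixed and a member of $\mathcal S$ still agrees, branch on the $m$ basic variables. The tree has $O(\ell^3|\mathcal S|)+1$ nodes. We show that at each leaf the inequality $d\cdot y+\lambda\cdot s\ge\Gamma$ is valid for a relaxation \eqref{eq:relax} with at most $k$ rows.

At a leaf of the first kind, use the first $k$ rows of \eqref{eq:tableau}. By \eqref{eq:gap} and the argument for Proposition~\ref{prop:strong}(1), a violating solution would give a member of $\mathcal S$ that agrees with the fixings.

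At a leaf of the second kind, let $\hat x$ be the binary point of the face with $y_j=0$ for all free $j$. Every other binary point of the face has $d\cdot y>\ell^3/n>\Gamma$. If $\hat x\notin P$, use a row that $\hat x$ violates. If $\hat x\in P$, use the row $\lambda\cdot(Ax+s)=\lambda\cdot b$. At $x=\hat x$ it forces $d\cdot y+\lambda\cdot s=\Delta(\hat x)\ge\Gamma$.

\emph{Step 4: No tree is much smaller.}
Let $\mathcal O=\mathcal R_k^t$, or let $\mathcal O=\mathcal L_{k'}^t$ and put $k=0$. Fix a small $\eps>0$, and take $p$ from Lemma~\ref{lem:profile} with $i=1$ and $\sigma=m-\eps$. Then
\[
H(p)\ge(m-2\eps)\ell,\qquad d\cdot p\le\bigl((1-\eps/m)^2+o(1)\bigr)\Gamma .
\]
Walk down an arbitrary $\mathcal O$-tree at random. At a node that branches on $j\in J$, choose $y_j=1$ with probability $p_j$, and $y_j=0$ otherwise. At any other node, choose $x_j=0$ if $j\in B$, and $y_j=0$ if $j\notin B$. At the leaf, let $y\in[0,1]^J$ arise from $p$ by inserting the chosen values. This point lies in the face of the leaf.

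These insertions form a martingale with $O(\ell)$ steps. Hence
\[
\E|G(y-p)|^2=O(\ell),\qquad\E\,(d\cdot(y-p))^2=O(\Gamma_0^2/\ell).
\]
So, with probability $1-o(1)$ over the walk, $|Gy|=o(\ell)$ and $d\cdot y\le d\cdot p+o(\Gamma_0)$. In that case $H(y)<(k+\eps)\ell$, since otherwise Corollary~\ref{cor:survive} would give a point of loss less than $\Gamma$ at the leaf. By the chain rule, the entropy of the random leaf is
\[
\E\,[H(p)-H(y)]\ge(m-k-3\eps-o(1))\ell .
\]
The tree therefore has at least $n^{m-k-3\eps-o(1)}$ leaves. Together with Step~3, this proves (5).
\end{proof}

Part (2) bears on the search for useful cut-generating functions. It shows that cuts of slope $n^{o(1)}$ close a vanishing fraction of the gap, whether or not they come from extreme functions. A function with values in $[0,1]$ that is continuous and piecewise linear over the standard triangulation of mesh $1/q$, as in \cite{HKX}, has Lipschitz constant $O(q)$. To be effective on rows of the tableau in this model, such a function needs $q\ge n^{\Omega(1)}$.

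The theorem is asymptotic, and it makes no claim about the numerical behavior of such steep cuts. It leaves open what happens when the number of rounds grows with $n$, when branching on general disjunctions is allowed, or when the data are small integers.

\appendix

\section{Postponed Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Consider the convex function $\Psi(\lambda)=\beta\cdot\lambda+\E(c_j-\lambda\cdot a_j)^+$. Its gradient is $\beta-\E[a_j\one\{c_j>\lambda\cdot a_j\}]$, which vanishes at $\lambda^*$. By Assumption~\ref{ass} and dominated convergence, the gradient is differentiable at $\lambda^*$. Its derivative there is the positive definite matrix $\int aa^\top\varphi(a,\lambda^*\cdot a)\,da$. Convexity then gives
\begin{equation}\label{eq:grad}
|\nabla\Psi(\lambda)|=\Omega(\min\{1,|\lambda-\lambda^*|\})\qquad\text{for all }\lambda\in\R^m .
\end{equation}

The dual linear program minimizes $\beta\cdot\lambda+\frac1n\sum_j(c_j-\lambda\cdot a_j)^+$ over $\lambda\ge0$. By the law of large numbers and convexity, these functions converge to $\Psi$ uniformly on compact sets, almost surely. So w.h.p.\ the minimum is attained, and all minimizers are close to $\lambda^*$ and hence positive. Then $P\ne\emptyset$, and no slack variable is basic in an optimal basis.

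Now fix any set $B$ of $m$ columns, and condition on $(A_B,c_B)$, but not on optimality. Put
\[
\lambda=A_B^{-\top}c_B,\qquad\Sigma=\sum_{j\notin B}a_j\one\{c_j>\lambda\cdot a_j\},\qquad f=A_B^{-1}(b-\Sigma).
\]
If $B$ is optimal, then $f\in[0,1]^m$, so $|b-\Sigma|\le m^{3/2}$. We have $\E\Sigma=(n-m)(\beta-\nabla\Psi(\lambda))$. If $|\lambda-\lambda^*|>\ell/\sqrt n$, then \eqref{eq:grad} and Hoeffding's inequality show that $B$ is optimal with probability $e^{-\Omega(\ell^2)}$. This remains negligible after summing over all $B$.

Suppose that $|\lambda-\lambda^*|\le\ell/\sqrt n$. Since $\rho>0$, the density $\varphi$ is positive and continuous at some point of the hyperplane $c=\lambda^*\cdot a$. So it is bounded away from zero on a small closed axis-parallel cube that lies strictly above this hyperplane. We may therefore generate each column in two stages. With a fixed positive probability it is \emph{marked} and drawn uniformly from the cube, and otherwise it is drawn from another distribution. For large $n$, marked columns are not cheap, and they contribute to $\Sigma$.

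Condition on the marks and on all unmarked columns. This determines all the local data except $f$. With probability $1-e^{-\Omega(n)}$ there are $\Omega(n)$ marked columns. A sum of $N$ independent uniform variables on a fixed interval has density $O(N^{-1/2})$. Hence $f$ has conditional density $O(n^{-m/2}|\det A_B|)$.

Let $\mathcal E$ be any event defined by the local data. Given $A_B$ and $\lambda$, we have shown that
\[
\Pr(B\text{ is optimal and }\mathcal E\text{ occurs})\le O(n^{-m/2})\,|\det A_B|\,{\Pr}_{\rm ideal}(\mathcal E)+e^{-\Omega(n)} .
\]
Here the ideal tableau is formed with these $A_B$ and $\lambda$, whatever the determinant is. Because $c_B=A_B^\top\lambda$, the joint density of $(A_B,\lambda)$ is $O(|\det A_B|)$. Integrate over $|\lambda-\lambda^*|\le\ell/\sqrt n$, and sum over the at most $n^m$ sets $B$. The probability that $\mathcal E$ occurs for some optimal basis is then at most
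\[
o(1)+O(\ell^m)\,\sup_{A_B,\lambda}\ |\det A_B|^2\,{\Pr}_{\rm ideal}(\mathcal E).
\]
This tends to zero when $\mathcal E$ is the event $|\det A_B|<\ell^{-m}$. It also tends to zero when $\mathcal E$ is the event that \eqref{eq:good} holds and a typical property fails.
\end{proof}

\end{document}
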